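# Solidity of free group factors by cutting words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozawa's theorem says that a von Neumann subalgebra $Q\subset L\mathbb F_n$, $2\le n\le\infty$, with diffuse relative commutant is amenable. We prove it by writing down a conditional expectation of $\mathcal B(\mathcal H)$ onto $Q$. The expectation is built from an isometry that cuts a reduced word in two, and the main computation is the sum of a finite geometric series.

## §1. Introduction

This note derives Ozawa's solidity theorem for the free group factors from one explicit formula.

**Theorem 1.1 ([O1]).** *If $2\le n\le\infty$ and $Q$ is a von Neumann subalgebra of $N=L\mathbb F_n$ whose relative commutant $Q'\cap N$ is diffuse, then $Q$ is amenable.*

As usual, $Q\subset\mathcal B(\mathcal H)$ is *amenable*, or injective, if there is a unital completely positive (u.c.p.) map $\mathcal B(\mathcal H)\to Q$ which is the identity on $Q$. This does not depend on the representation of $Q$. For the other equivalent forms of amenability, see [C].

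Ozawa's proof applies to all hyperbolic groups. It combines the Akemann–Ostrand property ([AO]) with local reflexivity of the reduced C\*-algebra and Arveson's extension theorem. This approach was later recast in terms of states on boundary crossed products ([BC]) and of biexact von Neumann algebras ([DP]). Peterson gave a proof by closable derivations ([Pe]), and there is also one by free entropy and random matrices ([HJK]).

Popa's elementary proof ([P]; see §3 of [CDI] for a recent account) plays a flow $\alpha_t$ on $N*N$ against a spectral gap. Its intertwining and patching steps can be bypassed by using compactness of $E_N\circ\alpha_t$ on $L^2N$ for finite $n$. The result is the shortest earlier proof we know. It still requires constructing the flow, computing its compression to $N$ by freeness, identifying $L^2(N*N)\ominus L^2N$ with a multiple of the coarse bimodule, and passing from almost central vectors in that bimodule to amenability.

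The proof below needs none of these steps, nor any of the C\*-algebraic theorems just mentioned. Take $n<\infty$ and $\mathcal H=\ell^2\mathbb F_n$. For $0<r<1$ and a reduced word $g=s_1\cdots s_\ell$, put

$$
V_r\delta_g=\sqrt{1-r^2}\,\sum_{j=0}^{\ell-1}r^j\,\delta_{s_1\cdots s_j}\otimes\delta_{s_{j+1}\cdots s_\ell}\;+\;r^\ell\,\delta_g\otimes\delta_e. \tag{$*$}
$$

This defines an isometry $V_r:\mathcal H\to\mathcal H\otimes\mathcal H$. We use two properties of the u.c.p. maps $\Theta_r(T)=V_r^*(T\otimes1)V_r$ on $\mathcal B(\mathcal H)$:

(1) $\Theta_r$ maps $N$ into $N$, and $\|\Theta_r(x)-x\|_2\to0$ as $r\to1$, for every $x\in N$.

(2) For every $T\in\mathcal B(\mathcal H)$, the operator $\Theta_r(T)$ commutes with the right translations modulo compact operators.

Given a Haar unitary $u\in Q'\cap N$, the expectation onto $Q$ is then

$$
T\longmapsto E_Q\Big(\lim_{r\to1}\ \lim_{i\to\infty}\ u^{-i}\,\Theta_r(T)\,u^{i}\Big),
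$$

where both limits are weak limits along ultrafilters. Indeed, the inner limit kills compact operators, so by (2) it lies in $N$. By (1), the double limit fixes $Q$.

The ingredients have a history. Removing compact operators by conjugating with the powers of $u$ is Ozawa's idea ([O1]). Isometries that split a group element in two are a standard way to verify the Akemann–Ostrand property (Chapter 15 of [BO]). Approximating the identity of $N$ by maps whose range commutes with $N'$ modulo suitable compact operators is the theme of [DP]. The restriction of $\Theta_r$ to $N$ is Haagerup's multiplier ([H]), and geometric sums along geodesics go back to Pytlik and Szwarc ([PS]; see also [HSS]).

What we add, and have not seen elsewhere, is the observation that the single isometry $(*)$ gives (1) and (2) together, and that this suffices for the theorem.

## §2. Two lemmas

In this section $n<\infty$. Write $|g|$ for word length, and set $\lambda_a\delta_g=\delta_{ag}$ and $\rho_a\delta_g=\delta_{ga}$. Recall that $N=\lambda(\mathbb F_n)''$ is the commutant of the unitaries $\rho_s$, where $s$ runs over the generators. Its trace is $\tau(x)=\langle x\delta_e,\delta_e\rangle$, and $\|x\|_2=\|x\delta_e\|$.

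Formula $(*)$ has one term $\delta_h\otimes\delta_k$ for each way of cutting the reduced word $g$ into an initial segment $h$ and a final segment $k$. Its coefficient is $\sqrt{1-r^2}\,r^{|h|}$ if $k\ne e$, and $r^{|h|}$ if $k=e$.

**Lemma 2.1.** *$V_r$ is an isometry, and $\Theta_r(\lambda_a)=r^{|a|}\lambda_a$ for all $a\in\mathbb F_n$. Consequently, $\Theta_r(N)\subset N$ and $\lim_{r\to1}\|\Theta_r(x)-x\|_2=0$ for all $x\in N$.*

*Proof.* We compute $\langle(\lambda_a\otimes1)V_r\delta_g,V_r\delta_{g'}\rangle$. Two cuts $g=hk$ and $g'=h'k'$ contribute exactly when $h'=ah$ and $k'=k$. So the scalar product vanishes unless $g'=ag$. In that case it has one term for each common final segment $k$ of $g$ and $g'$.

Let $w$ be the longest common final segment, let $m=|w|$, and write $g=pw$, $g'=p'w$. There is no cancellation in $a=p'p^{-1}$, so $|p|+|p'|=|a|$. For the common final segment of length $m-j$, where $0\le j\le m$, we therefore have $|h|+|h'|=|a|+2j$. Hence

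$$
\langle(\lambda_a\otimes1)V_r\delta_g,V_r\delta_{ag}\rangle=(1-r^2)\sum_{j=0}^{m-1}r^{|a|+2j}+r^{|a|+2m}=r^{|a|}.
$$

For $a=e$ this shows that the vectors $V_r\delta_g$ are orthonormal. For general $a$ it shows that $\Theta_r(\lambda_a)=r^{|a|}\lambda_a$.

Since $\Theta_r$ is normal, it maps $N$ into $N$ and multiplies each Fourier coefficient $x_a=\langle x\delta_e,\delta_a\rangle$ of $x\in N$ by $r^{|a|}$. Thus $\|\Theta_r(x)-x\|_2^2=\sum_a(1-r^{|a|})^2|x_a|^2\to0$. $\square$

**Lemma 2.2.** *For every $T\in\mathcal B(\mathcal H)$ and every generator $s$, the operator $\rho_s^*\Theta_r(T)\rho_s-\Theta_r(T)$ is compact.*

*Proof.* Let $D=V_r\rho_s-(1\otimes\rho_s)V_r$, so that

$$
D\delta_g=V_r\delta_{gs}-(1\otimes\rho_s)V_r\delta_g .
$$

Both vectors on the right are combinations of the $\delta_h\otimes\delta_{h^{-1}gs}$, with $h$ an initial segment of $gs$, respectively of $g$. In particular, the vectors $D\delta_g$ are mutually orthogonal.

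One of the reduced words $g$, $gs$ is the other with one letter appended. Let $\ell$ be the length of the shorter one. The terms with $|h|<\ell$ cancel, and what remains of each of the two vectors has norm $r^\ell$. So $\|D\delta_g\|\le2r^{|g|-1}$. As there are finitely many words of each length, $D$ is compact. Modulo compact operators we thus have

$$
\rho_s^*V_r^*(T\otimes1)V_r\rho_s\equiv V_r^*(1\otimes\rho_s^*)(T\otimes1)(1\otimes\rho_s)V_r=\Theta_r(T).\qquad\square
$$

## §3. Proof of the main result

*Proof of Theorem 1.1.* Being diffuse, $Q'\cap N$ contains a Haar unitary $u$, that is, a unitary with $\tau(u^i)=0$ for all $i\neq0$. This is all we use of the hypothesis. Since $L\mathbb F_\infty\subset L\mathbb F_2$, we may therefore assume $n<\infty$.

Put $y_i=u^i$. For each $g$ the vectors $y_i\delta_g$, $i\geq 1$, are orthonormal, so $y_i\to0$ weakly. Fix a free ultrafilter $\omega$ on $\mathbb N$ and define a u.c.p. map on $\mathcal B(\mathcal H)$ by the weak limit

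$$
\Phi(T)=\lim_{i\to\omega}y_i^*Ty_i .
$$

If $K$ is compact, then $\|Ky_i\xi\|\to0$ for all $\xi\in\mathcal H$, so $\Phi(K)=0$. Since the $y_i$ commute with each $\rho_s$, Lemma 2.2 gives

$$
\rho_s^*\,\Phi(\Theta_r(T))\,\rho_s=\Phi\big(\rho_s^*\Theta_r(T)\rho_s\big)=\Phi(\Theta_r(T)).
$$

Thus $\Phi\circ\Theta_r$ maps all of $\mathcal B(\mathcal H)$ into $N$. Let $\Psi:\mathcal B(\mathcal H)\to N$ be a pointwise weak limit point of these u.c.p. maps as $r\to1$.

For $x\in N$ we have $\Phi(x)\in N$ and $\|\Phi(x)\|_2\le\sup_i\|y_i^*xy_i\|_2\le\|x\|_2$. By Lemma 2.1,

$$
\|\Phi(\Theta_r(x))-\Phi(x)\|_2\le\|\Theta_r(x)-x\|_2\longrightarrow0\qquad(r\to1).
$$

Hence $\Psi=\Phi$ on $N$.

Finally, $\Phi$ is the identity on $Q$, because the unitaries $y_i$ commute with $Q$. Let $E_Q:N\to Q$ be the trace preserving conditional expectation. Then $E_Q\circ\Psi:\mathcal B(\mathcal H)\to Q$ is u.c.p. and is the identity on $Q$. So $Q$ is amenable. $\square$

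## §4. Some remarks

$1^\circ$. The choice of geometric weights is what makes local reflexivity unnecessary. Suppose one gives all cuts of $g$ the same weight $(|g|+1)^{-1/2}$. The resulting map $\Theta$ still satisfies (2), and $\Theta(x)-x$ is compact for $x$ in the reduced C\*-algebra. So $\Phi\circ\Theta=\Phi$ on that C\*-algebra. But $\Phi$ is not normal on $\mathcal B(\mathcal H)$, so the equality cannot be carried to $Q$ by continuity. This is the kind of gap that local reflexivity fills in [O1]. With the weights in $(*)$, the sum in Lemma 2.1 does not depend on $g$. The error $\Theta_r(x)-x$ then stays inside $N$, where $\Phi$ is a $\|\cdot\|_2$-contraction.

$2^\circ$. That exact summation uses the fact that the Cayley graph is a tree. Like the proof in [P], ours is specific to free groups, and it does not recover Ozawa's theorem for general hyperbolic groups.

## §5. A related result

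The same construction locates the sequences that asymptotically commute with $Q$. The statement below is known: it follows from the weak containment of $L^2(N^\omega)\ominus L^2N$ in the coarse bimodule (see [O2], [DP]).

**Theorem 5.1.** *If $Q\subset N=L\mathbb F_n$, $2\le n\le\infty$, has no amenable direct summand, then $Q'\cap N^\omega=Q'\cap N$.*

*Proof.* Let $y=(y_i)_i\in Q'\cap N^\omega$. The weak limit of the $y_i$ along $\omega$ lies in $Q'\cap N$. After subtracting it and rescaling, we may assume that $\|y_i\|\le1$ and that $y_i\to0$ weakly along $\omega$. We must show that $y=0$. As before, we may take $n<\infty$.

Define $\Phi$ and $\Psi$ from this sequence as in §3. They need no longer be unital, but the same argument shows that $\Psi:\mathcal B(\mathcal H)\to N$ is completely positive and agrees with $\Phi$ on $N$. Since $y$ commutes with $Q$, we have $\Phi(x)=x\Phi(1)=\Phi(1)x$ for $x\in Q$. So $c=E_Q(\Phi(1))$ is a positive central element of $Q$, with $\tau(c)=\|y\|_2^2$ and $E_Q(\Psi(x))=cx$ for $x\in Q$.

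If $y\ne0$, then $z=1_{[\varepsilon,\infty)}(c)$ is nonzero for some $\varepsilon>0$. Let $d$ be the inverse of $cz$ in $Qz$. Then $T\mapsto d\,E_Q(\Psi(T))$ is a u.c.p. map from $z\mathcal B(\mathcal H)z=\mathcal B(z\mathcal H)$ to $Qz$ which is the identity on $Qz$. This makes $Qz$ an amenable direct summand, contrary to the hypothesis. $\square$
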